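\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The leading constant in the diameter of hyperbolic random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hyperbolic random graphs are a standard geometric model for scale-free networks. For power-law exponents $2<\beta<3$, Friedrich and Krohmer placed their diameter between $\Omega(\log n)$ and $\Oh((\log n)^{2/(3-\beta)})$. The best known result is that it is $\Theta(\log n)$ (M\"uller and Staps. Adv.\ Appl.\ Probab., 51:358--377, 2019).

\medskip\qquad
We prove that the diameter of the giant component is $(2\kappa+o(1))\ln n$, where the constant $\kappa$ is given by a variational formula. The largest diameter among the other components is $(\kappa+o(1))\ln n$, and so is the largest diameter of any component when $\beta>3$. The exponent $\beta=3$ is a true exception: for a suitable constant average degree, the diameter then grows faster than any multiple of $\log n$.
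\end{abstract}

\section{Introduction}

Many large networks are sparse and clustered, and their degrees follow a power law. Placing the nodes in a space of negative curvature explains all three features at once.

\textbf{Hyperbolic random graphs.}
In the model of Krioukov et al.~\cite{KPKVB}, $n$ nodes are sampled in a hyperbolic disc of radius $R=2\ln n+C$, and nodes at distance at most $R$ are joined. A parameter $\alpha>\frac12$ governs the radial distribution, and $C$ tunes the average degree.

\textbf{Known properties.}
The degrees follow a power law with exponent $\beta=2\alpha+1$, and the clustering coefficient does not vanish~\cite{GPP}. There is a giant component for $\beta<3$ and none for $\beta>3$~\cite{BFM}. For $\beta=3$, it appears at a critical average degree~\cite{FM}. For $2<\beta<3$, two typical nodes of the giant component have distance $\Theta(\log\log n)$~\cite{ABF}.

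\textbf{Diameter.}
Let $D_n$ be the largest diameter of a component. For $2<\beta<3$, Kiwi and Mitsche~\cite{KM} gave a polylogarithmic upper bound. Friedrich and Krohmer~\cite{FK} lowered its exponent and proved a logarithmic lower bound for the giant component. The journal version of their paper~\cite{FK18} adds the bound $\Oh(\log n)$ for $\beta>3$. M\"uller and Staps~\cite[Theorem~1]{MS} proved that $D_n=\Oh(\log n)$ asymptotically almost surely (a.a.s.) for $2<\beta<3$ and every $C$. They proved the same for $\beta=3$ and large average degree, and left smaller degrees open. Benjert et al.~\cite{BLLR} extended these bounds to higher dimensions. All of these results leave at least a constant factor undetermined, see Table~\ref{tab}. For sparse Erd\H{o}s--R\'enyi graphs, in contrast, the diameter is known very precisely~\cite{RW}.

\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}l@{\quad}l}
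\toprule
\textbf{Regime} & \textbf{Known} & \textbf{This paper}\\
\midrule
$2<\beta<3$, giant & $\Theta(\log n)$ \cite{FK,MS} & $(2\kappa+o(1))\ln n$\\
$2<\beta<3$, others & $\Theta(\log n)$ \cite{KM,MS} & $(\kappa+o(1))\ln n$\\
$\beta>3$ & $\Theta(\log n)$ \cite{FK18} & $(\kappa+o(1))\ln n$\\
$\beta=3$ & $\Oh(\log n)$ for large degree \cite{MS} & $\omega(\log n)$ for some degree\\
\bottomrule
\end{tabular}
\medskip
\caption{Largest component diameters at constant average degree.}
\label{tab}
\end{table}

\textbf{Our contribution.}
We close the remaining constant factor for every $\beta>2$ other than $3$. The constant $\kappa=\kappa(\beta,C)$ is defined in equation~\eqref{eq:kappa}, without reference to $n$.

\begin{theorem}\label{thm:main}
Let $2<\beta<3$, $C\in\mathbb R$ and $\eps=(3-\beta)/5$. Then $0<\kappa<\infty$, and a.a.s.\ the giant component of the hyperbolic random graph has diameter
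\[
2\kappa\ln n\pm\Oh((\ln n)^{1-\eps}),
\]
while the largest diameter among the other components is $\kappa\ln n\pm\Oh((\ln n)^{1-\eps})$.
\end{theorem}

\begin{theorem}\label{thm:sub}
Let $\beta>3$ and $C\in\mathbb R$. Then $0<\kappa<\infty$, and $D_n/\ln n\to\kappa$ in probability.
\end{theorem}

One might expect such a law for all $\beta>2$ and all $C$. This is false, and even the bound $\Oh(\log n)$ does not extend.

\begin{theorem}\label{thm:crit}
Let $\beta=3$. There is a $C\in\mathbb R$ such that $D_n/\ln n\to\infty$ in probability.
\end{theorem}

The proofs rest on \emph{bridges}, which are sectors that can be crossed, but only slowly. The constant $\kappa$ is the best ratio of crossing time to logarithmic cost that a bridge can achieve. In Section~\ref{sec:upper} we cut an arbitrary shortest path into disjoint bridges and lose almost none of its length. In Section~\ref{sec:lower} we glue bridges together, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:sub}. Theorem~\ref{thm:crit} is proved in Section~\ref{sec:crit}. The name and the idea of decomposing into pieces that can be concatenated come from self-avoiding walks~\cite{HW}. That a diameter is realized by two thin tentacles attached to a core is familiar from Erd\H{o}s--R\'enyi graphs~\cite{RW}.

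\section{Notation and Preliminaries}

The hyperbolic random graph $G$ has $n$ independent nodes $(r,\varphi)$. The angle $\varphi$ is uniform, and $r\in[0,R]$ has density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Two nodes with relative angle $\Delta\varphi\le\pi$ are adjacent if their hyperbolic distance is at most $R$, that is, if
\begin{equation}\label{eq:hyp}
\cosh(r-r')+2\sinh(r)\sinh(r')\sin^2(\Delta\varphi/2)\le\cosh R.
\end{equation}
We write $N:=\ln n$, $a:=2\alpha=\beta-1$ and $\lambda:=e^{-C/2}/\pi$. Implicit constants may depend on $\beta$ and $C$. A \emph{geodesic} is a shortest path in a graph.

\medskip\noindent\textbf{Positions and weights.}
We use a variant of the coordinates in~\cite{FM,BKL}. A node has \emph{position} $x:=\varphi e^{R/2}/2$ and \emph{weight} $w:=(\sinh(\alpha R/2)/\sinh(\alpha r/2))^{1/\alpha}$. Then $x$ is uniform on a circle of length $n/\lambda$, and $\Pr[w\ge t]=t^{-a}$ for $t\ge1$. For any two points $u,v$ we write
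\[
u\sim v\quad\text{if}\quad|x_u-x_v|\le w_uw_v,
\]
and we let $\Gamma$ be the graph on the nodes of $G$ with this adjacency rule. The next lemma is a version of the coupling of Fountoulakis and M\"uller~\cite{FM}.

\begin{lemma}\label{lem:couple}
Let $U=N^{\Oh(1)}$. A.a.s., all weights are at most $n^{1/a}N$, every edge $uv$ of $G$ satisfies $|x_u-x_v|\le2w_uw_v$, and $G$ and $\Gamma$ agree on the nodes of weight at most $U$. If $a>2$, then a.a.s.\ $G=\Gamma$.
\end{lemma}
\begin{proof}
The first claim is a union bound. For $w=o(n)$ we have $e^{(R-r)/2}=w(1+\Oh((w/n)^a))$. So for weights $w'\le w=o(n)$, condition~\eqref{eq:hyp} becomes
\[
e^{R/2}\sin\bigl(e^{-R/2}|x-x'|\bigr)\le ww'\bigl(1+\Oh((w/n)^a+(w/n)^2)\bigr).
\]
The second claim follows from $\sin y\ge2y/\pi$ on $[0,\pi/2]$. For any $U=o(\sqrt n)$, expanding the sine shows that the expected number of pairs with weights at most $U$ on which $G$ and $\Gamma$ disagree is
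\[
\Oh\bigl(n\,\Ex[ww'((w/n)^a+(ww'/n)^2);\,w,w'\le U]\bigr)
=\Oh\bigl(n^{1-a}U+n^{-1}\Ex[w^3;w\le U]^2\bigr).
\]
This is $o(1)$ for $U=N^{\Oh(1)}$. If $a>2$, then $\Ex[w^3;w\le U]=\Oh(U)$, and it is also $o(1)$ for $U=n^{1/a}N$.\qed
\end{proof}

\noindent\textbf{The Poisson point process.}
In the \emph{Poisson model}, the nodes form a Poisson process of intensity $\lambda aw^{-a-1}\,\mathrm dx\,\mathrm dw$ with $w\ge1$, on the circle or on the line. Conditioning on having $n$ nodes on the circle gives back the original model, and increases probabilities by a factor of at most $\Oh(\sqrt n)$. If an event depends on a fixed half circle only, the factor is $\Oh(1)$, because the number of nodes in the other half takes each value with probability $\Oh(1/\sqrt n)$. We fix four half circles such that every arc of length $o(n)$ lies in one of them, and treat each as an interval of the line. We use the Mecke formula and the Harris inequality, see~\cite{LP}.

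\medskip\noindent\textbf{Geometry on the line.}
The \emph{span} of an edge or path is the smallest closed interval that contains the positions of its nodes. Versions of the following facts appear in~\cite{FK,FM,MS}.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(i)] If $u\sim u'$, $x_v$ lies between $x_u$ and $x_{u'}$, and $w_v\ge w_{u'}$, then $u\sim v$.
\item[(ii)] A path with nodes both inside and outside the span of an edge $zz'$ contains a node $y$ with $y\sim z$ or $y\sim z'$.
\item[(iii)] A geodesic has at most $2(D+1)$ nodes in an interval of length $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. In (ii), by symmetry the path has an edge $yy'$ with $x_z\le x_y\le x_{z'}<x_{y'}$. By (i), $y\sim z$ if $w_y\ge w_{z'}$, and $y'\sim z'$ otherwise. Part (iii) holds because the nodes in a unit interval form a clique.\qed
\end{proof}

\noindent\textbf{Bridges.}
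For a threshold $W\ge10$, put
\[
g:=W^{-5},\qquad\delta:=W^{-8},\qquad V:=W-g.
\]
A node is \emph{heavy} if its weight is at least $W$, and \emph{light} otherwise. A \emph{left post} of an interval $I=[s,t]$ is any point of $[s-\delta,s]\times[V,V+\delta]$. A \emph{right post} is any point of $[t,t+\delta]\times[V,V+\delta]$. Posts need not be nodes.

\begin{definition}
Let $k\ge1$ be real. The interval $I=[s,t]$ is a \emph{$k$-bridge} if it contains no heavy node and the following holds for every left post $p$ and right post $p'$: in the graph formed by $p$, $p'$ and the nodes in $I$, the distance from $p$ to $p'$ is finite and at least $k+2$.

The interval $[s-\frac12,t+\frac12]$ is a \emph{$k$-link} if, in addition, each of its two margins of length $\frac12$ contains exactly one node, and this node is a post of $I$.
\end{definition}

Let $b(W,L,k)$ and $q(W,L,k)$ be the probabilities of these two events in the Poisson model, where $L=t-s$. Then $W^{-\Oh(1)}b\le q\le e^{-2}$. We define
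\begin{equation}\label{eq:kappa}
\kappa:=\sup_{W\ge10,\;L>0,\;k\ge1}\ \frac{k}{\ln(1/q(W,L,k))},
\end{equation}
where the ratio is $0$ if $q=0$. We have $\kappa>0$, since a long interval that is densely filled with nodes of weight below $2$, and contains no others, is a $1$-bridge.

Let $\mathcal F_T$ be the set of triples with $W\le T^{1/4}$, $L\le T^2$ and $k\le T^{3/4}$, and let $\kappa_T$ be the supremum over $\mathcal F_T$. Then $\kappa_T\uparrow\kappa$ as $T\to\infty$. By definition,
\begin{equation}\label{eq:b}
b(W,L,k)\le W^{\Oh(1)}e^{-k/\kappa},
\end{equation}
and on $\mathcal F_T$ the same holds with $\kappa_T$ in place of $\kappa$.

\medskip\noindent\textbf{The core.}
Fix a constant $A\ge1$ with $A(a-1)\ge4$ and, if $a<2$, with $A(2-a)\ge2$. Let $M=2^J$ be the least power of two with $M\ge N^A$. The nodes of weight at least $M$ form the \emph{core}, and those of weight at least $2M$ are \emph{hubs}.

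For $a<2$, Friedrich and Krohmer~\cite[Section~3]{FK} show that a.a.s.\ any two nodes with $r\le R-\frac{\ln R}{1-\alpha}-c$ have distance $\Oh(\log\log n)$ in $G$, where $c$ is a large constant. By the choice of $A$, this applies to all core nodes.

\section{Sharp Upper Bound}\label{sec:upper}

We first show that a long geodesic forces many disjoint bridges. As disjoint intervals are independent, we can then multiply the bounds~\eqref{eq:b}.

\subsection{Cutting a Geodesic into Bridges}

This subsection is deterministic. Fix $W\ge10$ and a finite set of nodes on the line with distinct positions. A node is \emph{marked} if it is heavy or has a heavy neighbor. It is \emph{borderline} if its weight lies in $[W-2g,W)$. A \emph{grid interval} has both ends in $\delta\mathbb Z$. The key observation is that between two marked nodes, we lose only six steps.

\begin{lemma}\label{lem:A}
Let $Q$ be a geodesic with $\ell\ge7$ edges. Suppose that its inner nodes are unmarked and that its ends are marked but not borderline. Then some grid interval $I$ is an $(\ell-6)$-bridge, contains the span of $Q$, and exceeds it by less than $W^2$ on either side. One end of $Q$ has a heavy neighbor to the left of $I$, and the other has one to the right of $I$.
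\end{lemma}
\begin{proof}
The ends $v,v'$ are light, as they have unmarked neighbors. By Lemma~\ref{lem:geo}(i), the span of $Q$ contains no heavy node. If $v$ and $v'$ had heavy neighbors on the same side of the span, these would be equal or adjacent by Lemma~\ref{lem:geo}(i), and so $\ell\le3$. Hence we may assume that all heavy neighbors of $v$ lie to the left and all those of $v'$ to the right.

Every node of $Q$ to the right of $v'$ is lighter than $v'$, since otherwise it would share the heavy neighbors of $v'$. The mirror statement holds for $v$, and together they give $x_v<x_{v'}$. If $Q$, traversed from $v$, had a first node to the right of $v'$, then its predecessor would be adjacent to $v'$, which is a shortcut. So, by symmetry, the span of $Q$ is $[x_v,x_{v'}]$.

\emph{The interval.} Let $h$ be the leftmost heavy neighbor of $v'$. Put
\[
t_0:=\min\{x_h,\;x_{v'}+Vw_{v'}\}
\]
and choose $t\in\delta\mathbb Z\cap(t_0-2\delta,t_0-\delta]$. There is no heavy node in $[x_{v'},t_0)$, as it would be adjacent to $v'$. The predecessor $u$ of $v'$ satisfies $x_h-x_u>Ww_u$ and $x_{v'}-x_u\le(W-2g)w_u$. Therefore $x_h-x_{v'}>2g$, and $t>x_{v'}$. Define $s$ symmetrically and let $I=[s,t]$. Every right post has its position in $(x_{v'},t_0]$, so it is adjacent to $v'$. Likewise, every left post is adjacent to $v$. It remains to bound the distance between the posts from below.

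\emph{A right post $p'$ can be replaced by $h$.} Let $z$ be any point with $\Delta:=x_{v'}-x_z\ge1$ and $z\sim p'$. We claim that $z\sim h$. We know that
\[
t_0-x_z\le(V+\delta)w_z+2\delta.
\]
If $t_0=x_h$, the claim follows from $V+3\delta\le W$. Otherwise, the inequality gives
\[
(V+\delta)(w_z-w_{v'})\ge\Delta-\delta w_{v'}-2\delta\ge\Delta(1-2\delta W).
\]
Since $V+\delta\le W(1-2\delta W)$, we get $\Delta\le W(w_z-w_{v'})\le w_h(w_z-w_{v'})$. Thus $x_h-x_z\le\Delta+w_{v'}w_h\le w_zw_h$, as claimed.

\emph{The distance.} Let $z$ be a point to the left of $v'$ with $z\sim z'$, where $x_{z'}\ge x_{v'}$ and $z'$ is either $p'$ or a node in $I$. Then $z\sim y$ for some node $y$ with $x_y\ge x_{v'}$ at distance at most $2$ from $v'$. Indeed, if $x_{v'}-x_z<1$ or $w_{z'}\le w_{v'}$, take $y=v'$. Otherwise, if $z'=p'$, take $y=h$. In the remaining case $z'\sim h$ by Lemma~\ref{lem:geo}(i), and we take $y=z'$.

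Now consider a path with $\ell'$ edges from a left post to a right post through nodes in $I$. Stop it at its first point with $x\ge x_{v'}$, and start it at the last earlier point with $x\le x_v$. Replace its last point as above, and then its first point symmetrically. The result is a walk that uses only nodes. Hence $\ell\le\ell'+4$.\qed
\end{proof}

Without heavy nodes at the ends, we accept a larger loss.

\begin{lemma}\label{lem:B}
Let $Q$ be a geodesic with $\ell\ge30W^2$ edges and without marked or borderline nodes. Then its span has length at least $10W^2$. It contains a grid interval that is an $(\ell-13W^2)$-bridge and has distance more than $W^2$ from both ends of the span.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:geo}, the span $[x_-,x_+]$ has the stated length and contains no heavy node. All edges between light points are shorter than $W^2$. Let $Q'$ be the subpath from the leftmost to the rightmost node. The rest of $Q$ consists of at most two tails. From its second node on, a tail has no neighbor on $Q'$, so by Lemma~\ref{lem:geo}(ii) it stays in the span of one edge of $Q'$. By Lemma~\ref{lem:geo}(iii), $Q'$ therefore has at least $\ell-4W^2-6$ edges.

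Let $I=[s,t]$ be the largest grid interval in $(x_-+W^2,x_+-W^2)$. Some subpath of $Q'$ enters $I$ from the left, stays in $I$, and leaves it to the right. Its first node $z$ in $I$ satisfies $x_z-s+\delta\le(W-2g)w_z+\delta\le Vw_z$, so it is adjacent to every left post. The same holds on the right. Thus the posts are connected.

Let $Z$ be a path between a left and a right post through nodes in $I$. Let $y$ be the first node of $Q'$ with $x_y>s+W^2$. At most $4W^2+4$ nodes precede it on $Q'$, and $x_y<t-W^2$. Some edge $zz'$ of $Z$ spans $x_y$, and neither $z$ nor $z'$ can be a post. Apply Lemma~\ref{lem:geo}(ii) to the part of $Q'$ up to $y$. It shows that an inner node of $Z$ is within distance $4W^2+5$ of the first node of $Q'$. The same holds for the last node. So $Z$ has at least $\ell-12W^2-16\ge\ell-13W^2+2$ edges.\qed
\end{proof}

\begin{lemma}\label{lem:cut}
Let $P$ be a geodesic with $k$ edges, $\mu$ marked nodes and $\mu'$ borderline nodes. Let $\ell_0$ be a positive integer and $\tau:=1+\mu'+k/\ell_0$. There are $m=\Oh(\mu+\tau)$ edge-disjoint subpaths $Q_i$ of light nodes, with $\ell_i\le\ell_0$ edges, and pairwise disjoint grid intervals $I_i$ with the following properties. Each $I_i$ lies within distance $W^2$ of the span of $Q_i$ and is a $k_i$-bridge, where $k_i\in\{\ell_i-6,\ell_i-13W^2\}$, and
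\[
\sum_i k_i\ge k-\Oh(\mu+\tau W^2).
\]
\end{lemma}
\begin{proof}
Cut $P$ at its marked nodes into at most $\mu+1$ segments. Call a segment regular if it has at most $\ell_0$ edges and both its ends are marked and not borderline. The regular segments with at least $7$ edges are the \emph{anchored} pieces, and we apply Lemma~\ref{lem:A} to them.

There are $\Oh(\tau)$ irregular segments. From each, delete the first two and last two nodes, all borderline nodes, and every $\ell_0$-th node. This removes $\Oh(\tau)$ edges and leaves $\Oh(\tau)$ subpaths. Those with at least $30W^2$ edges are the \emph{loose} pieces, and we apply Lemma~\ref{lem:B} to them. Only the disjointness remains to be shown.

Suppose that the intervals of two anchored pieces meet. Their union contains no heavy node. So the heavy neighbors of their left ends are equal or adjacent, and the left ends have distance at most $3$. The same holds for the right ends. This is impossible, because the first of the four ends along $P$ has distance at least $7$ from the others.

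Now let $Q$ be a loose piece and $Q^*$ any other piece. No edge joins them, as $P$ is a geodesic. If their spans meet, then one of them has a node in the span of an edge of the other. If this node is on $Q$, we contradict Lemma~\ref{lem:geo}(ii), since the span of $Q$ is longer than $W^2$. The same applies if the node is on $Q^*$ and $Q^*$ is loose. If it is on $Q^*$ and $Q^*$ is anchored, extend $Q^*$ by a heavy neighbor of one end. That neighbor is outside the span of $Q$ and not adjacent to $Q$, so we again contradict Lemma~\ref{lem:geo}(ii). Hence the spans are disjoint. By the margins of $W^2$ in Lemmas~\ref{lem:A} and~\ref{lem:B}, so are the intervals.\qed
\end{proof}

\subsection{Exponents Below Three}

Call a geodesic of $G$ \emph{remote} if all its nodes have distance more than $J+1$ from the core. The hypothesis $\kappa<\infty$ in this and the next subsection is verified in Section~\ref{sec:lower}.

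\begin{lemma}\label{lem:remote}
Let $a<2$, $\eps=(2-a)/5$ and $\kappa<\infty$. A.a.s.\ every remote geodesic lies in an arc of length $M^2$ and has at most $\kappa_{N/2}N+\Oh(N^{1-\eps})$ edges.
\end{lemma}
\begin{proof}
Delete all hubs. By Lemma~\ref{lem:couple}, we may assume that $G$ and $\Gamma$ agree on the remaining nodes. Since $M^{2-a}\ge N^2$, a.a.s.\ every arc of length $M^2$ contains a remaining core node. By Lemma~\ref{lem:geo}(i), a remote geodesic $P$ cannot pass such a node. So it lies in an arc of length $M^2$, and we work in a half circle that contains the concentric arc of length $5M^2$. Passing to a subpath, it suffices to treat the case that $P$ has $k\le(\kappa+1)N$ edges.

Let $W_0=2^{j_0}\in(N^{1/4}/8,N^{1/4}/4]$. The thresholds $W\in[W_0,2W_0]\cap2W_0^{-5}\mathbb Z$ have disjoint borderline ranges, and there are $\Theta(N^{3/2})$ of them. So for one of them, $P$ has no borderline node.

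\emph{Few nodes of $P$ are marked.} We use a tree of boxes, similar to the one in~\cite{MS}. For $j_0\le j\le J$, the boxes of level $j$ are
\[
[\,i4^j/2,\,(i+1)4^j/2)\times[2^j,2^{j+1}),\qquad i\in\mathbb Z.
\]
The parent of a box is the box of the next level above it. The nodes in a box are adjacent to each other and to all nodes in its parent. Boxes are empty independently, each with probability $\exp(-\Omega(W_0^{2-a}))$, and only $N^{\Oh(1)}$ of them lie above an arc of length $5M^2$. At least $f$ of these are empty with probability at most $(N^{\Oh(1)}\exp(-\Omega(W_0^{2-a})))^f$. So a.a.s.\ every such arc has $\Oh(N/W_0^{2-a})$ empty boxes above it.

For a marked node of $P$, start at a heavy node equal or adjacent to it, and move to a node in the parent box as long as possible. Since $P$ is remote, we stop below level $J$, in one of the four children of an empty box. Marked nodes that lead to the same box have distance at most $2J+3$, so there are at most $2J+4$ of them. Hence $\mu=\Oh(N^{1-(2-a)/4}\ln N)$.

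\emph{Union bound.} Apply Lemma~\ref{lem:cut} with $\ell_0=\lfloor N^{3/4}/2\rfloor$, so that $\tau W^2=\Oh(N^{3/4})$. We obtain $m=\Oh(N^{1-(2-a)/4}\ln N)$ disjoint bridges in an arc of length $5M^2$. Their parameters lie in $\mathcal F_{N/2}$, and $\sum k_i\ge k-\Oh(N^{1-\eps})$.

There are $nN^{\Oh(m)}$ choices for $W$, the intervals and the $k_i$. In the Poisson model, deleting the hubs increases the probability that an interval of length $L\le N^2$ is a bridge by the factor $\exp(\lambda L(2M)^{-a})\le2$. By independence and~\eqref{eq:b}, a family with $\sum k_i\ge\kappa_{N/2}(N+N^{1-\eps})$ exists with probability at most
\[
n\cdot\exp\bigl(\Oh(N^{1-(2-a)/4}\ln^2N)\bigr)\cdot\exp(-N-N^{1-\eps})=o(1).
\]
This event depends on a half circle only, so the bound transfers to $G$.\qed
\end{proof}

\subsection{Exponents Above Three}

Let $a>2$. By Lemma~\ref{lem:couple}, a.a.s.\ $G=\Gamma$ and every path with $\Oh(N)$ edges lies in an arc of length $o(n)$. It therefore suffices to exclude long geodesics in the Poisson model on an interval of length $\Oh(n)$. The following bound is known~\cite{FK18}. We include a short proof for completeness.

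\begin{lemma}\label{lem:rough}
If $a>2$, then a.a.s.\ $D_n=\Oh(N)$.
\end{lemma}
\begin{proof}
Let $W$ be a large constant. The points of $2W^2\mathbb Z$ divide the line into cells. Call such a point $x$ a cut if no light node $u$ has $|x_u-x|\le w_u^2$. These events are independent and have probability at least $c_0:=\exp(-2\lambda\Ex[w^2])$. No edge between light nodes spans a cut. So the probability that some light path starts in a given cell and has a span meeting exactly $s$ cells is at most $s(1-c_0)^{s-1}$.

Split a geodesic into items, namely its heavy nodes and its maximal light subpaths. A heavy node has size $1$. Of a light subpath we record only its first cell and its size $s$, the number of cells that its span meets. We give it weight $W$. If the total size is $S$, the geodesic has $\Oh(W^2S)$ nodes by Lemma~\ref{lem:geo}(iii).

An item of size $s$ and weight $w$ is followed by one of weight $w'$ within distance $\Oh(sww')$. If the latter is light, this leaves $\Oh(sw/W)$ cells for it. The light subpaths have disjoint node sets, so by the van den Berg--Kesten inequality~\cite{vdB} their joint probability is at most the product of their probabilities.

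Put $z:=(1-c_0)^{-1/2}$, and use the Mecke formula to bound the expected sum of $z^S$ over all records that occur. Each heavy node contributes a factor $\Oh(\Ex[w^2;w\ge W])=\Oh(W^{2-a})$. Each light item contributes $\Oh(\sum_ss^2z^{-s})=\Oh(1)$, and $j$ heavy nodes come with at most $j+1$ light items. The expectation is thus at most $\Oh(Wn)\sum_{j\ge0}(c_1W^{2-a})^j$, where $c_1$ does not depend on $W$. This is $\Oh(n)$ for large $W$. By Markov's inequality, a.a.s.\ $S=\Oh(N)$ for all geodesics.\qed
\end{proof}

\begin{lemma}\label{lem:subupper}
Let $a>2$, $\kappa<\infty$ and $0<\eta<1$. Then a.a.s.\ $D_n\le(\kappa+\eta)N$.
\end{lemma}
\begin{proof}
Let $k=\lfloor(\kappa+\eta)N\rfloor$ and $\theta=(a-2)/2$. The expected sum of $\prod_{v\in P}w_v^\theta$ over all paths $P$ with $k$ edges is $\Oh(n)(2\lambda\Ex[w^{2+\theta}])^k$. So a.a.s.\ every such path satisfies
\begin{equation}\label{eq:logs}
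\sum_{v\in P}\ln w_v=\Oh(N).
\end{equation}
Let $P$ be a geodesic with $k$ edges that satisfies~\eqref{eq:logs}. Fix a large integer $H$. The implicit constants below do not depend on $H$, once $n$ is large enough.

\emph{Choice of the threshold.} Let $W_j=2^{2^j}$, and let $n_j$ count the nodes of $P$ with weight above $\sqrt{W_j}$. Then $\sum_jn_j\ln W_j\le4\sum_{v\in P}\ln w_v$. So some $j\in[H,2H)$ has
\[
n_j=\Oh(\rho),\qquad\text{where }\rho:=\frac{N}{H\ln W_j}.
\]
The thresholds $W=W_j+i/W_j^2$ with $1\le i\le W_j^2$ have disjoint borderline ranges. Choose one with $\mu'\le n_j/W_j^2$.

Remove the $n_j$ nodes from $P$ and split the rest into $\Oh(n_j+1+k/W)=\Oh(\rho)$ subpaths with at most $W/2$ edges. If $h,h'$ are heavy neighbors of nodes on the same subpath, then
\[
|x_h-x_{h'}|\le\sqrt W(w_h+w_{h'})+W^2/2\le w_hw_{h'}.
\]
So each subpath has at most four marked nodes, and $\mu=\Oh(\rho)$. Lemma~\ref{lem:cut} with $\ell_0=k$ gives $\Oh(\rho)$ disjoint bridges with $\sum k_i\ge k-\Oh(\rho)$.

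\emph{Union bound.} Now the items are the heavy nodes of $P$ and the bridges, in their order along $P$. Fix $W$, for which the number of choices depends only on $H$. Also fix the indices along $P$ of the heavy nodes and of the ends of the $Q_i$, and the values $k_i$. This can be done in $\exp(\Oh(\rho\ln(k/\rho)))$ ways.

Give each bridge weight $W$. Let $d_i-1$ be the number of edges from the start of item $i$ to the start of the next item, or to the end of $P$. As there are $\Oh(\rho)$ items and $\sum d_i=\Oh(k)$, we have $\prod d_i\le\exp(\Oh(\rho\ln(k/\rho)))$. Only light nodes lie between consecutive items, so their positions differ by $\Oh(d_id_{i+1}w_iw_{i+1})$. If item $i$ is a bridge, it has length $\Oh(d_iW^2)$.

We sum over the ends of the bridges in $\delta\mathbb Z$ and integrate over the heavy nodes with the Mecke formula. The heavy nodes lie outside the bridges, so they do not affect these. Each of their weights occurs at most twice as a factor, and $\Ex[w^2]<\infty$. By~\eqref{eq:b}, the expected number of such configurations is at most
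\[
n\exp\bigl(-k/\kappa+\Oh(\rho\ln(Wk/\rho))\bigr)=\exp\bigl(-\eta N/\kappa+\Oh(N/H)\bigr).
\]
This tends to $0$ if $H$ is large enough.\qed
\end{proof}

\section{Matching Lower Bound}\label{sec:lower}

A \emph{chain} consists of $m$ consecutive $k$-links with the same $W$ and $L$. We first check that gluing creates no shortcuts.

\begin{lemma}\label{lem:chain}
The nodes of a chain induce a connected graph. In this graph, the last right post has distance at least $(m-i)k$ from every node in the first $i$ links.
\end{lemma}
\begin{proof}
Neighboring posts of consecutive links are adjacent, so all posts lie in one component. We refer to this component as the nodes of the chain, and discard all other nodes in the links.

Let $p'$ be the right post of a link, and let $uu'$ be an edge of the chain with $x_u\le x_{p'}<x_{u'}$. Then $x_{u'}-x_{p'}\ge1-2\delta$, so
\[
x_{p'}-x_u\le Ww_u-1+2\delta\le Vw_u
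\]
and $u\sim p'$. The mirror statement holds for left posts. If an edge jumped over a whole link, these two statements would make the posts of that link adjacent. So an edge between different links joins consecutive links. Its left end is equal or adjacent to the right post of its own link, and its right end to the left post of its own link.

For $u$ in the $i$-th link, let $d(u)$ be its distance within that link from the left post, and put $f(u):=(i-1)k+\min\{k,\max\{d(u)-1,0\}\}$. Then $f$ changes by at most $1$ along every edge. It equals $mk$ at the last right post, and it is at most $ik$ on the first $i$ links.\qed
\end{proof}

\begin{lemma}\label{lem:lower}
Let $a>1$, and let $(W,L,k)\in\mathcal F_N$ have $q=q(W,L,k)>0$. The triple may depend on $n$. Put
\[
D:=\frac{k}{\ln(1/q)}\,(N-\sqrt N)-11N^{3/4}.
\]
If $D>0$, then a.a.s.\ $G$ has a component without core nodes of diameter at least $D$. If also $a<2$, then a.a.s.\ the component of the core has diameter at least $2D$.
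\end{lemma}
\begin{proof}
Let $m=\lfloor(N-\sqrt N)/\ln(1/q)\rfloor$, so that $m\le N$ and $(m-10)k\ge D$. We first expose the nodes that are not hubs, in the Poisson model. Consider the interval $K=[0,m(L+1)]$, which has length $\Oh(N^3)$. Let $B$ be the set of points $(x,w)$ with $w<2M$ such that $x\notin K$ is within distance $Ww$ of $K$. It has measure $\Oh(W)$.

We say that $K$ is an \emph{isolated chain} if it is a chain and $B$ is empty. We say that it is an \emph{attached chain} if it is a chain, the only node in $B$ is some $y_1\in[-1,0)\times[4W,5W]$, and there is a node $y_2\in[-4WM,-3WM]\times[M,2M)$. In this case $y_1$ is adjacent to the first post and to the core node $y_2$, and $y_2\notin B$. Moreover, $L>V^2\ge W^2/2$, since the posts of a bridge are not adjacent. So $y_1$ has neighbors only in the first ten links.

Both events depend on a window of length $N^{\Oh(1)}$ and have probability at least
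\[
q^me^{-\Oh(W)}N^{-\Oh(1)}\ge\exp\bigl(\sqrt N-\Oh(N^{1/4})\bigr)/n.
\]
There are $n/N^{\Oh(1)}$ disjoint windows. With probability $1-o(1/n)$, we thus find one isolated and two attached chains in different windows. So we also find them a.a.s.\ in the model with $n$ nodes.

Fix three such chains and expose the hubs. A.a.s.\ there are at most $nM^{-a}$ of them. Each hub $(x,w)$ is within distance $2Ww$ of one of the three intervals with probability $\Oh((N^3+WM)/n)$. By the choice of $M$, a.a.s.\ none is. By Lemma~\ref{lem:couple}, the isolated chain is then a component of $G$, and each attached chain can be left only through its node $y_1$. Both claims now follow from Lemma~\ref{lem:chain}.\qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:main} and~\ref{thm:sub}]
Every fixed triple belongs to $\mathcal F_N$ for large $n$. So Lemma~\ref{lem:lower} shows, for every $\beta>2$, that
\begin{equation}\label{eq:lower}
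\text{a.a.s. }D_n\ge\kappa'N\qquad\text{for every fixed }\kappa'<\kappa.
\end{equation}
A.a.s.\ $D_n=\Oh(N)$, by the theorem of M\"uller and Staps for $\beta<3$ and by Lemma~\ref{lem:rough} for $\beta>3$. Hence $\kappa<\infty$ in both cases. Theorem~\ref{thm:sub} follows from~\eqref{eq:lower} and Lemma~\ref{lem:subupper}.

Now let $\beta<3$. All geodesics in components without core nodes are remote. By Lemma~\ref{lem:remote}, these components lie in arcs of length $M^2$, so a.a.s.\ they have polylogarithmic size. The component of the core is therefore the giant component.

Let $D'$ be the largest diameter among the other components. Lemma~\ref{lem:lower} with a nearly optimal triple in $\mathcal F_N$, together with Lemma~\ref{lem:remote}, gives a.a.s.
\[
\kappa_NN-\Oh(N^{3/4})\le D'\le\kappa_{N/2}N+\Oh(N^{1-\eps}).
\]
In particular, the deterministic inequality $\kappa_N-\kappa_{N/2}=\Oh(N^{-\eps})$ holds for all large $n$. Summing it over $n^2,n^4,n^8,\dots$ yields $\kappa-\kappa_N=\Oh(N^{-\eps})$. This proves the claim on $D'$, and Lemma~\ref{lem:lower} gives the lower bound for the giant component.

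Finally, a shortest path from a node to the core is remote once its last $J+2$ nodes are removed. So every node of the giant component is within distance $\kappa N+\Oh(N^{1-\eps})$ of the core. Any two core nodes have distance $\Oh(\ln N)$, which gives the upper bound.\qed
\end{proof}

\section{Superlogarithmic Diameter at Exponent Three}\label{sec:crit}

Let $a=2$. As $C$ ranges over $\mathbb R$, the density $\lambda$ ranges over $(0,\infty)$. By~\eqref{eq:lower}, it suffices to find a $\lambda$ with $\kappa=\infty$. We locate it with a finite-size criterion, in the spirit of Hammersley's argument for percolation~\cite{Ham}.

For $a=2$, the maps $(x,w)\mapsto(c^2x,cw)$ preserve both the adjacency rule and the intensity $2\lambda w^{-3}\,\mathrm dx\,\mathrm dw$. Let $\Pi_\lambda$ be the graph on a Poisson process with this intensity on $\mathbb R\times(0,1]$. Its edges have length at most $1$. Let $X$ be the least number of edges whose spans cover $[0,1]$, with $X=\infty$ if there is no finite cover.

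\begin{lemma}\label{lem:crit}
There is a $\lambda_*\in(0,\infty)$ such that $X<\infty$ almost surely for all $\lambda>\lambda_*$, and $\Ex_\lambda[X]\to\infty$ as $\lambda\downarrow\lambda_*$.
\end{lemma}
\begin{proof}
For $0<s<1$, let $F_\lambda(s)$ be the probability that no edge spans all of $[-s,s]$. This event depends only on nodes with $|x|\ge s$. An edge that spans $[-st,st]$ and has both weights at most $\sqrt s$ lies inside $(-s,s)$. By scaling, there is no such edge with probability $F_\lambda(t)$. Hence
\begin{equation}\label{eq:submult}
F_\lambda(st)\le F_\lambda(s)F_\lambda(t).
\end{equation}
Since $F_\lambda(1/4)<1$, it follows that $F_\lambda(s)\to0$ as $s\to0$.

Let $\Lambda$ be the set of all $\lambda$ with $F_\lambda(s)<s$ for some $s\in(0,1)$. The event defining $F_\lambda(s)$ is decreasing and depends on a region of finite measure, so $F_\lambda(s)$ is continuous and nonincreasing in $\lambda$. Also, $F_\lambda(1/4)\to0$ as $\lambda\to\infty$. On the other hand, the heavier end of an edge that spans $[-s,s]$ lies in $\{s\le|x|\le w^2\}$. This set has measure at most $2\lambda\ln(1/s)$, so $F_\lambda(s)\ge s^{2\lambda}$. Altogether, $\Lambda=(\lambda_*,\infty)$ for some $\lambda_*\in[\frac12,\infty)$.

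Divide $[0,1]$ into $2^j$ closed intervals of equal length, and let $Z_j$ count those that are not contained in the span of an edge. Then $\Ex_\lambda[Z_j]=2^jF_\lambda(2^{-j-1})$. For $\lambda\in\Lambda$, this tends to $0$ by~\eqref{eq:submult} and monotonicity in $s$. So $X<\infty$ almost surely.

At $\lambda_*\notin\Lambda$, we have $\Ex[Z_j]\ge\frac12$ for all $j$. Suppose that $\Ex_{\lambda_*}[X]<\infty$, and fix an optimal cover. Every interval counted by $Z_j$ has an end of a covering edge in its interior, so $Z_j\le2X$. By the Mecke formula and $F_{\lambda_*}(s)\to0$, almost surely every node lies in the interior of the span of some edge. Hence $Z_j=0$ for all large $j$. Dominated convergence gives $\Ex[Z_j]\to0$, a contradiction. Thus $\Ex_{\lambda_*}[X]=\infty$.

For $\lambda>\lambda_*$, we obtain $\Pi_{\lambda_*}$ from $\Pi_\lambda$ by keeping each node with probability $\lambda_*/\lambda$. So $\Pr_{\lambda_*}[X\le k]\ge(\lambda_*/\lambda)^{2k}\Pr_\lambda[X\le k]$. It follows that $\liminf_{\lambda\downarrow\lambda_*}\Pr_\lambda[X>k]\ge\Pr_{\lambda_*}[X>k]$ for every $k$. Summing over $k$ with Fatou's lemma completes the proof.\qed
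\end{proof}

\begin{proof}[of Theorem~\ref{thm:crit}]
We show that $\kappa=\infty$ at $\lambda_*$. Fix an integer $H\ge1$, and choose $\lambda\in(\lambda_*,\lambda_*e^{1/H})$ with $\Ex_\lambda[X]>H$. Let $X_i$ be the least number of edges of $\Pi_\lambda$ that cover $[i,i+1]$. The variables $X_1,X_4,\dots,X_{3m-2}$ are independent copies of $X$. By truncation and a Chernoff bound, there is a $c\in(0,1)$ such that their sum is below $Hm$ with probability at most $e^{-cm}$.

Since $X<\infty$ almost surely, there is a $U>1$ such that, with probability at least $e^{-c/4}$, the interval $[0,1]$ is covered by edges with both weights at least $1/U$. By the Harris inequality, such edges cover $[1,3m-1]$ with probability at least $e^{-3cm/4}$. In an inclusion-minimal cover, consecutive spans meet and are not nested. By Lemma~\ref{lem:geo}(ii), all edges of this cover lie in one component of the graph induced by $[0,3m]\times[1/U,1]$. A geodesic of this graph between the two outermost ends covers $[1,3m-1]$, so it has at least $X_1+X_4+\dots+X_{3m-2}$ edges. For large $m$, the graph therefore contains a geodesic with exactly $Hm$ edges with probability at least $e^{-3cm/4}-e^{-cm}\ge e^{-m}$.

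Now thin the process to density $\lambda_*$. The geodesic survives with probability at least $e^{-m-1}$, and then it is still a geodesic. Scaling by $(x,w)\mapsto(U^2x,Uw)$ gives the nodes of weight at most $U$ in the Poisson model on $[0,3mU^2]$. Independently, with probability $e^{-3\lambda_*m}$, this interval has no node of larger weight.

If all of this happens and $m$ is large, Lemma~\ref{lem:B} applies with $W=U+10$. So one of $\Oh(m^2)$ grid intervals is an $(Hm-13W^2)$-bridge, where the implicit constants may now depend on $W$. For some $L$, we get
\[
q(W,L,Hm-13W^2)\ge\exp\bigl(-(2+3\lambda_*)m-\Oh(\ln m)\bigr).
\]
Letting $m\to\infty$ shows $\kappa\ge H/(2+3\lambda_*)$. As $H$ was arbitrary, $\kappa=\infty$.\qed
\end{proof}

\section{Conclusion}

For every $\beta>2$ other than $3$ and every constant average degree, the diameter of a hyperbolic random graph divided by $\ln n$ converges to a constant. When $\beta<3$, the diameter of the giant component is asymptotically twice the largest diameter of any other component. At $\beta=3$, the diameter need not be logarithmic.

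Several questions remain open. We have no closed form for $\kappa$, and we do not claim that the error term in Theorem~\ref{thm:main} is optimal. For $\beta=3$, we expect that $\lambda_*$ is the threshold for the giant component found in~\cite{FM} and that it is the only exceptional density, but we have proved neither. The order of the diameter at $\lambda_*$ is also unknown.

\end{document}
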